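\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathbb H}
\renewcommand{\O}{\mathbb O}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\it Proof.} }
\renewcommand{\qed}{\hfill{\rm q.e.d.}\medskip}

\begin{document}

\begin{center}
{\large\bf Cohomogeneity two actions on noncompact\\ symmetric spaces of rank one}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
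\end{center}
\bigskip

{\small {\bf Abstract.} We determine the orbit equivalence classes of proper isometric actions of cohomogeneity two on the hyperbolic spaces over the real, complex, quaternionic and Cayley numbers, in all dimensions and without assuming polarity. As applications we obtain the homogeneous submanifolds of codimension two in these spaces and the homogeneous hypersurfaces in their ideal boundaries.}

\section{Introduction}

A proper isometric action of a connected Lie group has cohomogeneity two if its principal orbits have codimension two. Such an action turns invariant geometric equations into equations in two variables, and the search for invariant minimal hypersurfaces into a problem about geodesics on a surface \cite{HL}. Two actions are called orbit equivalent if some isometry carries the orbits of the first onto those of the second, and one would like to know all equivalence classes on a given space. There is a basic difference from cohomogeneity one: the action need not be polar, that is, there need not be a submanifold meeting all orbits orthogonally.

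On spheres the answer is contained in the work of Hsiang and Lawson \cite{HL} and of Straume \cite{St}. For the projective spaces it is part of the classification of infinitesimally polar actions by Gorodski and Kollross \cite{GK}.

On the noncompact side, cohomogeneity one is now understood. Building on examples of Berndt and Br\"uck \cite{BB}, Berndt and Tamaru \cite{BT} treated $\C H^n$, $\H H^2$ and $\O H^2$. The spaces $\H H^n$ were settled by D\'\i az-Ramos, Dom\'\i nguez-V\'azquez and Rodr\'\i guez-V\'azquez \cite{DDR}, and the work on higher rank was completed by Sanmart\'\i n-L\'opez and Solonenko \cite{SS}. Beyond cohomogeneity one, the orbits in $\R H^n$ were described by Di Scala and Olmos \cite{DO}. For the other hyperbolic spaces, the classifications of actions known to us assume polarity. They cover the polar actions on $\C H^n$ \cite{BD,DDK}, the polar actions on $\O H^2$ preserving a totally geodesic submanifold \cite{Ko}, and the polar actions without singular orbits \cite{DL1,DL2}.

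In this paper we classify all cohomogeneity two actions on all noncompact symmetric spaces of rank one. They fall into six types, and we decide exactly when two of them are orbit equivalent. On the Cayley hyperbolic plane, for instance, there are $29$ individual actions, four families parametrized by a closed interval, and one family parametrized by a half-line. Each of the spaces carries uncountably many nonpolar actions. We also obtain the homogeneous hypersurfaces of the sphere at infinity. For $\R H^n$ these are the M\"obius homogeneous hypersurfaces, which were classified by Li, Ma, Wang and Wang \cite{LMWW}. The other three cases are the analogues of that problem in CR, quaternionic contact and octonionic contact geometry.

Our method comes from \cite{BT}. The idea there is to fix a point at infinity, to discard the compact components of the acting Lie algebra, and so to recognize one orbit as that of a graded subalgebra of the solvable Iwasawa algebra. What remains is linear algebra in a root space. Three things change in cohomogeneity two. The subalgebra need not contain the centre of the nilpotent Iwasawa algebra, the discarded compact component can affect the other orbits, and the group may preserve horospheres. Moreover, the linear problem now concerns subspaces of $\H^{n-1}$ whose quaternionic K\"ahler angle need not be constant. We solve it by encoding a subspace in a Gram operator.

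\section{Preliminaries}

Let $M=\F H^n$, where $\F\in\{\R,\C,\H,\O\}$, $n\geq2$, $n=2$ if $\F=\O$, and $\dim M\geq3$. Let $G$ be the identity component of its isometry group. The letter $H$ always stands for a closed connected subgroup of $G$; every proper isometric action of a connected group has the orbits of such a subgroup.

A point $o\in M$, with isotropy group $K\subset G$, and a point $x$ of the ideal boundary $M(\infty)$ determine an Iwasawa decomposition $\g g=\g k+\g a+\g n$. We have $\g a=\R B$ and $\g n=\g v+\g z$, where $\ad B$ is $1$ on $\g v$ and $2$ on $\g z$, and where $\g z=[\g v,\g v]$ is central in $\g n$. The group $AN$ is simply transitive on $M$, and $N$ is simply transitive on $M(\infty)\setminus\{x\}$. We identify $T_oM$ with $\g a+\g v+\g z$ and scale the metric so that the operators $J_Z$ on $\g v$ given by
$$
\langle J_ZU,U'\rangle=\langle Z,[U,U']\rangle\qquad(Z\in\g z)
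$$
satisfy $J_Z^2=-|Z|^2$. Then $\g v=\F^{n-1}$ and $\g z=\Im\F$. For $\F=\C,\H$ we write $e_i$ for the standard imaginary units and arrange that $J_{e_i}u=u\bar e_i$.

Let $K_0$ be the group of all isometries fixing $o$ and $x$, and $K_x$ its identity component. The stabilizer of $x$ is $K_0AN$. The group $K_0$ acts on $\g v$ as $O(n-1)$, as $U(n-1)$ extended by complex conjugation, as $Sp(n-1)Sp(1)$, or as $\Spin(7)$. It acts on $\g z$ as $\{1\}$, $O(1)$, $SO(3)$ or $SO(7)$, respectively.

The cohomogeneity of an action equals that of any of its slice representations. The next lemma, which holds equally for compact linear groups, will be used constantly.

\begin{lem}\label{same}
If $H\subset H'$ have the same cohomogeneity, they have the same orbits.
\end{lem}

\pf For $p$ in a dense set, $H\cdot p$ is open and closed in $H'\cdot p$, so the two coincide. The distance from a given point to either orbit is continuous in $p$. \qed

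{\sc Linear actions.} By a {\it model} on a Euclidean space $V$ we mean the partition $\cF$ of $V$ into the orbits of a compact connected linear group $Q$ of cohomogeneity two. If $Q$ preserves a splitting $V=V_1\oplus V_2$ with $k_i=\dim V_i>0$, then $\cF$ consists of the orbits of $SO(V_1)\times SO(V_2)$, and we call it the model $(k_1,k_2)$. For $\dim V\geq3$ the model determines the unordered splitting.

If $Q$ is irreducible, then by \cite{HL,St,EH} it appears, up to finite covering, in the following list. The commutant of $Q$ is $\R$ for
\begin{gather*}
(SO(3),\R^5),\ (SU(3),\R^8),\ (SO(4),\R^8),\ (SO(5),\R^{10}),\ (Sp(3),\R^{14}),\\
(G_2,\R^{14}),\ (F_4,\R^{26}),\ (Sp(2)Sp(k),\R^{8k})\ \ (k\geq2).
\end{gather*}
The commutant is $\C=\R+\R I$, and we speak of {\it complex type}, for
\begin{gather*}
(SO(2)SO(k),\R^2\otimes\R^k)\ \ (k\geq3,\ k\neq4),\quad (S(U(2)U(k)),\C^2\otimes\C^k)\ \ (k\geq2),\\
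(U(5),\Lambda^2\C^5),\quad (U(1)\Spin(10),\C^{16}),
\end{gather*}
and for the subgroups $SO(2)G_2$, $SO(2)\Spin(7)$, $SU(2)SU(k)$ $(k\geq3)$, $SU(5)$ and $\Spin(10)$, which yield no further models. The displayed groups are the isotropy groups of the irreducible symmetric spaces of rank two. We write $\cM_k$ for the finite set of congruence classes of models on $\R^k$.

\medskip
{\sc Real subspaces.} For a real subspace $V\subset\g v$, with orthogonal projection $\pi_V$, define
$$
P:\g z\to\g{so}(V),\qquad P_Z=\pi_VJ_Z|_V .
$$
Suppose that $\F\neq\O$, and write $P_i=P_{e_i}$. To any Euclidean space $V$ with a linear map $P:\g z\to\g{so}(V)$ we attach the symmetric operator
$$
\Gamma=\id+\sum_iP_i\otimes l_i\quad\mbox{on }V\otimes_\R\F,
$$
where $l_i$ is left multiplication by $e_i$. It is right $\F$-linear, and its rank and multiplicities are counted over $\F$.

\begin{lem}\label{gram}
Let $\F\neq\O$.
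\begin{enumerate}
\item[(i)] A pair $(V,P)$ comes from a subspace of $\g v$ if and only if $\Gamma\geq0$ and $\operatorname{rank}\Gamma\leq n-1$.
\item[(ii)] Let $f:V\to V'$ be an isometry between subspaces of $\g v$, and let $\rho\in K_0|_{\g z}$. Some element of $K_0$ induces both $f$ and $\rho$ if and only if $fP_Zf^{-1}=P'_{\rho Z}$ for all $Z$.
\end{enumerate}
\end{lem}

\pf For $V\subset\g v$ we have $\langle uq,u'q'\rangle=\langle\Gamma(u\otimes q),u'\otimes q'\rangle$. So $\Gamma\geq0$, and its rank is the dimension of the $\F$-span of $V$. Conversely, if $\Gamma\geq0$, then $(V\otimes\F)/\ker\Gamma$ is a Hermitian space containing $V$ and inducing $P$. In (ii) necessity is clear. For sufficiency we may assume $\rho=\id$. Then $f$ preserves the Hermitian product and extends to a unitary map. \qed

{\sc The group $\Spin(7)$.} Let $\F=\O$. For orthonormal $Z_1,Z_2,Z_3$, the product $J_{Z_1}J_{Z_2}J_{Z_3}$ is a symmetric involution with two four-dimensional eigenspaces. So a connected subgroup of $\Spin(7)$ that preserves a three-dimensional subspace of $\g z$ is not transitive on $S^7\subset\g v$. On the other hand $\Spin(5)=Sp(2)$ is transitive. In particular,
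\begin{equation}\label{spin}
\Spin(j)\Spin(7-j)\mbox{ is transitive on }S^7\iff j\neq3,4 .
\end{equation}

\section{The reduction}

Our goal in this section is a list of groups whose orbits account for all cohomogeneity two actions. Given subspaces $\g w\subset\g v$ and $\g z'\subset\g z$ with $[\g w,\g w]\subset\g z'$, we put
$$
V=\g v\ominus\g w,\qquad Y=\g z\ominus\g z',\qquad N'=\exp(\g w+\g z'),\qquad S=AN' .
$$
Let $K_{V,Y}$ be the identity component of the stabilizer of $V$ and $Y$ in $K_0$, and $K_V=K_{V,0}$. The orbit of the group $K_{V,Y}S$ through $o$ is $S\cdot o$, with normal space $V\oplus Y$. The condition on the bracket says that $J_Z\g w\subset V$ for all $Z\in Y$. Hence $Y\neq0$ implies $V\neq0$.

\begin{lem}\label{centre}
Let $Y\neq0$. If $K_{V,Y}$ has cohomogeneity two on $V\oplus Y$, then either $\g w=0$, or $J_Z\g w=V$ for all nonzero $Z\in Y$. If $\g w=0$, the cohomogeneity is two unless $\F=\O$ and $\dim Y\in\{3,4,5\}$, in which case it is larger.
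\end{lem}

\pf In cohomogeneity two the orbits are those of $SO(V)\times SO(Y)$. So the stabilizer of a nonzero $Z\in Y$ is irreducible on $V$. As it preserves $J_Z\g w$, the first claim follows.

Let $\g w=0$. Then $K_{V,Y}$ induces $SO(Y)$ on $Y$, and the question is whether the stabilizer of $Z$ is transitive on the unit sphere of $\g v$. For $\F=\C,\H$ it contains $U(n-1)$ or $Sp(n-1)$. For $\F=\O$ and $y=\dim Y$, its identity component is $\Spin(y-1)\Spin(7-y)$. This contains $\Spin(5)$ if $y\in\{1,2,6,7\}$, and otherwise preserves a three-dimensional subspace of $\g z$. \qed

The following alternative is well known, see \cite{CG,AD}. We include the argument.

\begin{prop}\label{alt}
Either $H$ fixes a point of $M(\infty)$, or $H=LQ$ has a totally geodesic orbit $F$ with $\dim F\neq1$, where $L$ is generated by the transvections along $F$, and $Q$ is compact, connected and centralizes $L$.
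\end{prop}

\pf The radical $R$ of $H$ is amenable and so preserves a probability measure on $M(\infty)$. It therefore fixes the heaviest atoms of this measure or, if there are no atoms, its barycentre in $M$. A group fixing three ideal points fixes a point of $M$. Hence, if $R$ is noncompact, it has one or two fixed points in $M(\infty)$, and the connected group $H$ fixes them too.

If $R$ is compact, it is a central torus. Then $\g h=\g l\oplus\g q$, where $\g l$ is semisimple without compact ideals and $\g q$ belongs to a compact group. By Mostow's theorem \cite{Mo}, $\g h$ is stable under a Cartan involution of $\g g$. The orbit through the corresponding point has the required properties. \qed

This leaves three cases. In each of them we first describe $H$ in general, and then impose cohomogeneity two.

\medskip
{\sc A fixed point at infinity, horospheres not preserved.} Let $\g h\subset\g k_x+\g a+\g n$ contain an element $B+T+U$ with $T\in\g k_x$ and $U\in\g n$. The operator $D=\ad(B+T)$ is invertible on $\g n$. Conjugation by $\exp(D^{-1}U)$ replaces $U$ by an element of $\g z$, and a second such conjugation removes it. For later use we note that both steps take place inside any $D$-invariant subalgebra of $\g n$ containing $U$.

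We may thus assume $B+T\in\g h$. The eigenvalues of $D$ on $\g k_x+\g a$, $\g v$ and $\g z$ have real parts $0$, $1$ and $2$. As $\g h$ is $D$-invariant, we get
\begin{equation}\label{normal}
\g h=\g q+\R(B+T)+\g w+\g z',\qquad
\g q=\g h\cap\g k_x,\quad\g w=\g h\cap\g v,\quad\g z'=\g h\cap\g z .
\end{equation}
Both $\g q$ and $T$ normalize $\g q$, $\g w$ and $\g z'$, so $H\subset K_{V,Y}S$. As in \cite{BT}, discarding the $\g k_x$-components leaves a subalgebra $\g a+\g w+\g z'$ with the same orbit through $o$. Indeed, $H\cdot o$ is closed in $S\cdot o$ and of the same dimension. The identity component of the slice representation is the action on $V\oplus Y$ of the compact group $Q$ with Lie algebra $\g q$.

Now let $H$ have cohomogeneity two. If $Y\neq0$, then $K_{V,Y}$ preserves two nonzero summands. So it has cohomogeneity two as well, and $H$ has the orbits of $K_{V,Y}S$.

If $Y=0$, let $\hat Q$ be the closure of $Q\exp(\R T)$. If $\hat Q$ has cohomogeneity two on $V$, then $H$ has the orbits of $\hat QS$. Otherwise $\hat Q$ is transitive on the unit sphere of $V$. Since $Q$ is normal in $\hat Q$, its orbits then fibre this sphere over a circle, with connected fibres. This forces $\dim V=2$, with $Q$ acting trivially and $T$ nontrivially on $V$. In this case $H$ has the orbits of its subgroup $\exp(\R(B+T))N'$.

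\medskip
{\sc Horospheres preserved.} Let $H\subset K_xN$. Every horosphere centred at $x$ is equivariantly diffeomorphic to $N$, so we assume that $H$ has cohomogeneity one on $N$. Dividing by $\exp\g z$ gives a homomorphism $p:K_xN\to K_x\ltimes\g v$. The closure $E$ of $p(H)$ has cohomogeneity at most one on $\g v$.

We claim that $E$ is not transitive. Let $H^*$ be the identity component of the Zariski closure of $H$. It is the semidirect product of a compact group and a subgroup $\exp\g u$ of $N$, and $[\g h^*,\g h^*]=[\g h,\g h]$ by \cite[7.9]{Bo}. Suppose $E$ is transitive. Then so is the closed group $p(H^*)$. Its compact factor fixes a point of $\g v$, so $\g u$ projects onto $\g v$. Therefore
$$
\g z=[\g u,\g u]\subset[\g h,\g h]\subset\g h .
$$
But then $p(H)=E$ and $H$ is transitive on $N$, a contradiction.

By the classification of cohomogeneity one actions on Euclidean spaces \cite{Se}, one orbit of $E$ is a proper affine subspace. After conjugation by $N$, it is a linear subspace $\g w$. Then $H\subset K_VN'$ with $\g z'=\g z$. The normal space of $N'\cdot o$ is $\g a+V$. Hence $K_V$ has cohomogeneity one on $V$, and $H$ has the orbits of $K_VN'$. If $N'$ is trivial, this group fixes $o$.

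\medskip
{\sc A totally geodesic orbit.} Let $H=LQ$ and $F$ be as in Proposition \ref{alt}, with $\dim F\geq2$, and let $H$ have cohomogeneity two. Choose $o\in F$ and $x\in F(\infty)$.

Suppose first that $F=\F H^k$ and $\F\neq\O$. The group $L\cap K$ acts on the normal space $\F^{n-k}$ by all unit scalars if $\F=\C,\H$, and trivially if $\F=\R$. For $\F=\C$ the centralizer of $L$ also induces the unit scalars, and we may add them to $Q$ without changing the orbits. For $\F=\H$ they are induced by $L\cap K_x$. In all cases the identity component of the stabilizer of $x$ in $H$ is transitive on $F$ and has the same orbits on the normal space as $H\cap K$. So it has the orbits of $H$, and we are back in the first case.

The table lists the remaining proper totally geodesic submanifolds \cite{Wo}, together with the slice representation and the cohomogeneity of the identity component $G_F$ of their stabilizer (for $\O H^2$ compare \cite{Ko}). Here $D^m$ is an $m$-dimensional totally geodesic submanifold of $\F H^1$, and $2\leq k\leq n$.

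{\footnotesize
$$
\begin{array}{l|l|l|l}
F\subset M&\mbox{group}&\mbox{normal space}&\mbox{cohomogeneity}\\ \hline
\R H^k\subset\C H^n&SO(k)U(n-k)&\R^k\oplus\C^{n-k}&2\ (k<n),\ 1\ (k=n)\\
\R H^k\subset\H H^n&SO(k)Sp(1)Sp(n-k)&(\R^k\otimes\R^3)\oplus\H^{n-k}&2\ (n=2),\ \geq3\ (n>2)\\
\C H^k\subset\H H^n&U(k)U(1)Sp(n-k)&\C^k\oplus\H^{n-k}&2\ (k<n),\ 1\ (k=n)\\
D^2,D^3\subset\H H^n&\Spin(m)\Spin(4-m)Sp(n-1)&\R^{4-m}\oplus\H^{n-1}&2\\
D^2,\dots,D^7\subset\O H^2&\Spin(m)\Spin(8-m)&\R^{8-m}\oplus\R^8&2\ (m\neq3,4),\ \geq3\mbox{ else}\\
\O H^1\subset\O H^2&\Spin(8)&\R^8&1\\
\R H^2\subset\O H^2&SO(2)G_2&\R^2\otimes\R^7&2\\
\C H^2\subset\O H^2&U(2)SU(3)&\C^2\otimes\C^3&2\\
\H H^2\subset\O H^2&Sp(2)Sp(1)&\H^2&1
\end{array}
$$}

The fifth line follows from (\ref{spin}), because a unit vector of $\R^{8-m}$ has stabilizer $\Spin(m)\Spin(7-m)$. Whenever $G_F$ has cohomogeneity one, so has $L$, since $L\cap K$ contains $SO(n)$, $SU(n)$, $\Spin(8)$ or $Sp(2)$, respectively. Hence $G_F$ has cohomogeneity two and the same orbits as $H$. Finally, let $F=D^m$, other than $D^5\subset\O H^2$. By Lemma \ref{centre}, the subgroup $K_{V,Y}S$ of $G_F$ with $\g w=0$ and $\dim\g z'=m-1$ already has cohomogeneity two.

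Collecting the three cases, we arrive at the following result.

\begin{thm}\label{reduction}
The following groups act on $M$ with cohomogeneity two, and every cohomogeneity two action on $M$ is orbit equivalent to the action of one of them.
\begin{enumerate}
\item[(I)] A compact connected subgroup of $K$ with cohomogeneity two on $T_oM$.
\item[(II)] $G_F$, where $F$ is $\R H^k\subset\C H^n$ or $\C H^k\subset\H H^n$ with $2\leq k\leq n-1$, or $\R H^2\subset\H H^2$, or one of $\R H^2,\C H^2,D^5\subset\O H^2$.
\item[(III)] $K_VN'$, where $Y=0$, $N'$ is nontrivial, and $K_V$ has cohomogeneity one on $V$.
\item[(IV)] $QS$, where $Y=0$ and $Q\subset K_V$ is compact and connected, with cohomogeneity two on $V$.
\item[(V)] $\exp(\R(B+T))N'$, where $Y=0$, $\dim V=2$, and $T$ is an element of the Lie algebra of $K_V$ with eigenvalues $\pm i\tau$ on $V$, $\tau>0$.
\item[(VI)] $K_{V,Y}S$, where $Y\neq0$ and $K_{V,Y}$ has cohomogeneity two on $V\oplus Y$.
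\end{enumerate}
\end{thm}

\section{The classification}

It remains to solve the linear problems in Theorem \ref{reduction} and to remove repetitions. We begin with the second task. In types (I) and (IV), let $\cF$ be the model defined by the compact group.

\begin{thm}\label{congruence}
Actions of different types are not orbit equivalent. Two actions of type {\rm(I)} are orbit equivalent if and only if their models are congruent under an isometry fixing $o$, and two actions of type {\rm(II)} if and only if the submanifolds $F$ are congruent. For the types {\rm(III)--(VI)}, orbit equivalence amounts to congruence under $K_0$ of the data
$$
V,\qquad (V,\cF),\qquad (V,\tau),\qquad (V,Y),
$$
respectively, where $K_0$ acts trivially on $\tau$.
\end{thm}

\pf We first check that the data determine the action. This needs an argument only for (IV) and (V). Two subgroups of $K_V$ with the same model generate a group whose closure has that model, so Lemma \ref{same} settles (IV).

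In (V), some element of $K_0$ preserves $V$ and reverses its orientation. This follows from Lemma \ref{gram}(ii) if $\F\neq\O$, and from the transitivity of $\Spin(7)$ on oriented planes if $\F=\O$. So we only have to compare elements $T,T'$ that agree on $V$. Let $K'$ be the identity component of the pointwise stabilizer of $V$ in $K_V$. Then $K'\exp(\R(B+T))N'$ has cohomogeneity two and contains both groups.

Conversely, let $\phi$ be an orbit equivalence between two groups $H_1,H_2$ of the list. Type (I) is the only one with compact orbits. The transvections along the fixed point set of a compact group commute with that group. So in type (I) we may assume $\phi(o)=o$, and the claim follows.

In type (III) the orbits accumulate at a single ideal point, namely $x$, whereas in the other noncompact types $H\cdot o$ contains a geodesic. So an equivalence involving type (III) stays within this type and has the form $\phi=kan\in K_0AN$. It induces a similarity of $\g v$ that matches the orbits of the groups $K_{V_i}\ltimes\g w_i$. As $\g w_i$ is the space of translations preserving all these orbits, $kV_1=V_2$.

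Now let $H$ be of type (II), (IV), (V) or (VI), and put $F=H\cdot o$. In type (II) choose $x\in F(\infty)$, so that again $F=S\cdot o$ for suitable $\g w$ and $\g z'$. Let $\hat H$ be the identity component of the group of isometries preserving each $H$-orbit. We claim that $F$ is the union of the axes of the hyperbolic one-parameter subgroups of $\hat H$.

Every point of $F$ lies on such an axis, by homogeneity. If $\hat H$ has a totally geodesic orbit, then this orbit is convex, so it contains all the axes and equals $F$. Otherwise $N'$ is nontrivial and, by Proposition \ref{alt}, $\hat H$ fixes an ideal point. This point can only be $x$. The decomposition (\ref{normal}) applies to $\hat{\g h}$, with the same $\g w$ and $\g z'$, because the orbits through $o$ agree. An element of $\hat{\g h}$ generating a hyperbolic subgroup has nonzero $\g a$-component. It is therefore conjugate under $N'$ to an element of $\g k_x+\g a$, and its axis lies in $N'A\cdot o=F$. This proves the claim.

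Since $\phi$ conjugates $\hat H_1$ to $\hat H_2$, it maps $F_1$ to $F_2$, and we may assume $\phi(o)=o$. We may also assume $\phi(x)=x$, for the following reasons.
\begin{itemize}
\item If $\hat H_2$ fixes no ideal point, it contains the transvections along $F_2$. Its isotropy group at $o$ is then transitive on $F_2(\infty)$.
\item If $\hat H_2$ fixes an ideal point and $\dim F_2\geq2$, then $x$ is the only such point for both groups.
\item If $F_2$ is a geodesic, we may compose with the geodesic symmetry at $o$. It normalizes $H_2$, except that it replaces $T$ by $-T$ in type (V).
\end{itemize}
Thus $\phi\in K_0$. It matches the pairs $(V,Y)$ and the orbits of the slice representations.

In type (II) we have $Y\neq0$, and either $0<\dim\g w<\frac12\dim\g v$, or $\F=\O$, $\g w=0$ and $\dim Y=3$. By Lemma \ref{centre} no other type has such data. Type (VI) is separated from (IV) and (V) by $Y\neq0$. Finally, if $Y=0$ and $\dim V=2$, then $\hat{\g h}\cap\g k_x$ acts trivially on $V$. So $\hat{\g h}\cap(\g k_x+\g a)$ determines $\tau$, with the value $0$ in type (IV). \qed

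{\sc The linear problem for $\F\neq\O$.} Two kinds of pairs $(V,P)$ will occur.

We call $(V,P)$ {\it scalar} if $V$ is a Hermitian space over $\K\in\{\R,\C,\H\}$ and $P_Z$ is multiplication by $\lambda(Z)$, for a linear map $\lambda:\g z\to\Im\K$. If $\lambda$ has rank at most one, we write $|\lambda|=\cos\varphi$ and call $\varphi\in[0,\pi/2]$ the K\"ahler angle. The dimension of $V$ is then even unless $\varphi=\pi/2$, and $\Gamma$ has the eigenvalues $1\pm\cos\varphi$, with equal multiplicities if $\varphi<\pi/2$.

If $\lambda$ has larger rank, a singular value decomposition gives $P_i=c_iI_i$, where $I_1,I_2,I_3=I_1I_2$ is a quaternionic structure, $c_1\geq c_2\geq|c_3|$ and $c_2>0$. The $I_i\otimes l_i$ are commuting involutions with product $\id$. So the eigenvalues of $\Gamma$ are
\begin{equation}\label{tetra}
1+\epsilon_1c_1+\epsilon_2c_2+\epsilon_3c_3\qquad(\epsilon_i=\pm1,\ \epsilon_1\epsilon_2\epsilon_3=1),
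\end{equation}
each with multiplicity $\frac14\dim V$.

We call $(V,P)$ a {\it spin pair of degree $d$} if $\F=\H$ and $P=c\sigma$, where $c\neq0$ and $\sigma$ is a representation of $\g z=\g{sp}(1)$ whose complexification is a multiple of $S^d\C^2$. The Casimir operator of $S^d\C^2$ is $-d(d+2)$, and $S^d\C^2\otimes\C^2=S^{d+1}\C^2\oplus S^{d-1}\C^2$. Hence $\Gamma$ has the eigenvalues
\begin{equation}\label{casimir}
1-cd\ \mbox{ and }\ 1+c(d+2),\quad\mbox{with multiplicities }\ \tfrac{d+2}{2d+2}\dim V\ \mbox{ and }\ \tfrac{d}{2d+2}\dim V .
\end{equation}
Spin pairs of degree one are scalar.

The next lemma is the classification of \cite{BB,DDR} in this language. We give a short proof of the form we need.

\begin{lem}\label{one}
$K_V$ has cohomogeneity one on $V\neq0$ if and only if $(V,P)$ is scalar, or is the three-dimensional spin pair of degree two.
\end{lem}

\pf For a scalar pair, the $\K$-unitary group preserves $P$, with $\rho=\id$. For the spin pair, $Sp(1)$ acts on $V$ and on $\g z$ and preserves $P$. Lemma \ref{gram}(ii) lifts these groups to $K_0$.

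Conversely, pairs of dimension at most two are scalar. If $\dim V\geq3$, a simple normal subgroup of $K_V$ is transitive on the unit sphere \cite{MS}. If it acts trivially on $\g z$, all $P_Z$ lie in its commutant, which is a division algebra, and the pair is scalar. Otherwise its Lie algebra is $\g{sp}(1)$ and $\g z$ is the adjoint module. Then $V$ is $\R^3$ or $\R^4$, and the adjoint module occurs once in $\g{so}(V)$. So $P$ is a multiple of the representation, of degree two or one. \qed

\begin{prop}\label{two}
A model $\cF$ on $V\subset\g v$ comes from a subgroup of $K_V$ if and only if, up to the equivalence in Lemma \ref{gram}(ii), one of the following holds.
\begin{enumerate}
\item[(a)] $\dim V=2$, and $\cF$ consists of points.
\item[(b)] $\dim V\geq3$, $\cF$ is given by a splitting $V_1\oplus V_2$, and all $P_Z$ preserve the summands. Either both summands are scalar, or one is the three-dimensional spin pair and the other has $P=0$ or is a spin pair of degree one.
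\item[(c)] $\cF$ is irreducible and $P=0$.
\item[(d)] $\cF$ is irreducible of complex type, and $P_Z=\lambda(Z)I$ for a linear form $\lambda\neq0$.
\item[(e)] $\F=\H$, $\cF$ is irreducible, and $P=c\sigma$ is a spin pair, where $\sigma$ is an isomorphism onto an ideal of the Lie algebra of the group of $\cF$. The possibilities are
\begin{gather*}
(SO(3),\R^5),\ d=4;\qquad (SO(4),\R^8),\ d=3\mbox{ or }d=1;\\
(SO(2)SO(3),\R^6),\ d=2;\qquad (S(U(2)U(k)),\C^2\otimes\C^k),\ k\geq2,\ d=1 .
\end{gather*}
\item[(f)] $\F=\H$, and $\cF$ is given by a splitting $V_1\oplus V_2$ of one of these forms:
\begin{enumerate}
\item[(f1)] $V=\Im\H$, $V_1=\R e_1$, $P_1u=a\,e_1\times u$ and $P_iu=b\,e_i\times u$ for $i=2,3$, with $b>0$;
\item[(f2)] $V=\H$, $V_1=\R$ and $P_Zu=aZu-buZ$, with $a>b$;
\item[(f3)] $V=\H$, $V_1=\R+\R e_1$, $P_1u=ae_1u-bue_1$ and $P_iu=ce_iu$ for $i=2,3$, with $b\geq0$ and $c>0$.
\end{enumerate}
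\end{enumerate}
\end{prop}

\pf For sufficiency, Lemma \ref{gram}(ii) shows that we only need a connected group acting on $V$ and $\g z$ that preserves $P$ and has model $\cF$. In (a) take the trivial group. In (b) take the product of the unitary groups of two scalar summands, or else the product of $Sp(1)$, acting on $\g z$ and through $\sigma$, with the unitary group of the scalar summand. In (c)--(e) take the group of $\cF$, acting on $\g z$ trivially or through the ideal in question. In (f) take the rotations about $e_1$, the conjugations by $Sp(1)$, and the torus $u\mapsto e^{se_1}ue^{-te_1}$, respectively. The torus acts on $\g z$ by conjugation with $e^{se_1}$.

Conversely, let $Q\subset K_V$ be connected with model $\cF$. The map $P$ is $Q$-equivariant.

Suppose first that $Q$ is irreducible on $V$, and let $\bar Q$ be its image in $SO(V)$. Then $P(\g z)$ is a $\bar Q$-submodule of $\g{so}(V)$ of dimension at most three. If it is a trivial module, it lies in the commutant, and we get (c) or (d).

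Assume that it has an irreducible submodule of dimension two. The semisimple part $\bar Q'$ acts trivially on this submodule, and the centre of $\bar Q$ is the circle generated by $I$ and acts nontrivially. So the submodule consists of antilinear maps, and these define nonzero $\bar Q'$-invariant alternating complex bilinear forms on $V$. But in the list of Section 2 the complex $\bar Q'$-module $V$ is irreducible, and it is either orthogonal or not self-dual. So this case does not occur.

There remains the case that $P(\g z)$ is irreducible of dimension three. The Lie algebra of $\bar Q$ is then $\g{sp}(1)\oplus\g q'$, where $\g q'$ acts trivially on $\g z$ and $\g z$ is the adjoint module of $\g{sp}(1)$. The list leaves only the possibilities in (e); for $\C^2\otimes\C^2$ the two ideals are exchanged by a symmetry of $\cF$. In the order given in (e), the centralizer of $\g q'$ in $\g{so}(V)$ is $\g{so}(5)$, $\g{sp}(2)$, $\g{sp}(1)$, $\g u(3)$ or $\g u(2)$. Its irreducible $\g{sp}(1)$-submodules have dimensions $3+7$, $3+7$, $3$, $1+3+5$ and $1+3$. The adjoint module occurs once, so $P=c\sigma$.

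Now suppose that $\cF$ is the model $(k_1,k_2)$, with $k_1\leq k_2$ and $k_1+k_2\geq3$. Define an equivariant bilinear map $C:V_1\times V_2\to\g z$ by
$$
\langle C(\xi,\eta),Z\rangle=\langle P_Z\xi,\eta\rangle .
$$
Since $Q$ has the orbits of $SO(V_1)\times SO(V_2)$, there is a constant $\gamma\geq0$ with $|C(\xi,\eta)|=\gamma|\xi||\eta|$.

Let $\gamma=0$. Then $P$ preserves the summands, and Lemma \ref{one} applies to each of them. If one summand is the three-dimensional spin pair, it is isomorphic to $\g z$ as a $Q$-module, and $Q$ induces $SO(3)$ on $\g z$. The other summand cannot be of the same kind, since the diagonal action of $SO(3)$ on $\R^3\oplus\R^3$ has cohomogeneity three. So it is scalar, and the quadratic form $|\lambda(Z)|^2$ is $SO(3)$-invariant. Thus $\lambda$ is zero or conformal, which gives (b).

Let $\gamma>0$. Then $2\leq k_2\leq\dim\g z$, so $\F=\H$. If $k_2=3$, the cubic form $\xi\mapsto\det C(\xi,\cdot)$ has no nontrivial zero, so $k_1=1$. Hence $(k_1,k_2)$ is $(1,2)$, $(1,3)$ or $(2,2)$.

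For $(1,2)$, the map $C$ shows that $\g z$, $V$ and $\g{so}(V)$ are isomorphic $Q$-modules. So $P$ is an endomorphism of $\Im\H$ commuting with the rotations about $e_1$. It acts on $\R e_1$ by a real number and on $e_1^\perp$ by a nonzero complex number. A rotation of $\g z$ makes the latter positive, and we get (f1).

For $(1,3)$, the map $C$ identifies $V_2$ with $\g z$. The module $\g{so}(V)$ is the sum of two copies of $\g z$, given by the left and the right multiplications. So $P_Zu=aZu-buZ$ with $|a-b|=\gamma$. Quaternionic conjugation exchanges $a$ and $b$, and we get (f2).

For $(2,2)$, the group $Q$ acts as the torus above. The module $\g{so}(V)$ splits into the trivial plane of left and right multiplications by $\R e_1$, and the two inequivalent planes of left and of right multiplications by $\R e_2+\R e_3$. As $\gamma>0$, the space $P(\g z)$ contains one of the last two planes. After quaternionic conjugation we may assume that it contains the first. A rotation of $\g z$ then gives the formulas in (f3), and $u\mapsto ue_2$ changes the sign of $b$. \qed

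We add the information needed to read off the moduli spaces. For $\F=\H$ put
$$
t(P)=\tr(P_1[P_2,P_3]),
$$
which is invariant under $O(V)\times SO(3)$, and put $t(P)=0$ otherwise. A pair as in Lemma \ref{one} is determined up to an isometry of $V$ by $\dim V$, the quadratic form $\tr P_Z^2$ and $t(P)$. So a case of (b) is determined by the unordered pair of these triples, modulo the simultaneous action of $K_0$ on $\g z$.

In (a) and (d) the only invariant besides $\cF$ is the K\"ahler angle. In (e) the spectrum (\ref{casimir}) determines $d$ and $c$.

In (f) different parameters give inequivalent data. Indeed, $\gamma$ equals $b$, $a-b$ and $c$ in the three cases, and $t(P)$ equals $-2ab^2$, $-8(a^3+b^3)$ and $-8ac^2$. In (f3), moreover, $\sum\tr P_i^2=-4(a^2+b^2+2c^2)$. A direct computation gives the eigenvalues of $\Gamma$, repeated according to multiplicity:
\begin{equation}\label{coupled}
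\begin{array}{ll}
{\rm(f1)}&1-a,\quad 1+\frac a2\pm\sqrt{\frac{a^2}4+2b^2};\\[2pt]
{\rm(f2)}&1-a-b,\quad1-a-b,\quad 1+a+b\pm2\sqrt{a^2-ab+b^2};\\[2pt]
{\rm(f3)}&1-a\pm b,\quad 1+a\pm\sqrt{b^2+4c^2}.
\end{array}
\end{equation}

Proposition \ref{two} also covers type (I). The isometries fixing $o$ act on $T_oM=\F^n$ as the group $K_0$ of $\F H^{n+1}$ acts on its space $\g v$, so type (I) corresponds to the case $V=\F^n$.

We now go through the four families of spaces.

\medskip
\fbox{$M=\R H^n$} Here $\g z=0$, and types (II) and (VI) do not occur. Theorems \ref{reduction} and \ref{congruence} give at once:

\begin{thm}
The moduli space of cohomogeneity two actions on $\R H^n$, $n\geq3$, is the disjoint union
$$
\cM_n\ \sqcup\ \{1,\dots,n-2\}\ \sqcup\ \bigsqcup_{k=2}^{n-1}\cM_k\ \sqcup\ (0,\infty)
$$
of the parameter sets for the types {\rm(I)}, {\rm(III)}, {\rm(IV)} and {\rm(V)}.
\end{thm}

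\fbox{$M=\C H^n$} A scalar pair is described by a symbol $[k,\varphi]$, where $k\geq1$ is its dimension, $\varphi$ is its K\"ahler angle, and $k$ is even if $\varphi<\pi/2$. The rank of $\Gamma$, which we call the rank of the symbol, is $k/2$ if $\varphi=0$ and $k$ otherwise.

In type (VI) we have $Y=\g z$. By Lemma \ref{centre}, either $\g w=0$, or $V$ is a totally real subspace of dimension $n-1$. In the second case $K_V$ induces $SO(V)$, so both cases occur. We obtain:

\begin{thm}
The orbit equivalence classes of cohomogeneity two actions on $\C H^n$, $n\geq2$, correspond bijectively to the following data.
\begin{enumerate}
\item[(I)] A model $(2k,2n-2k)$ with $1\leq k\leq n/2$, or an irreducible model of complex type on $\R^{2n}$.
\item[(II)] A submanifold $\R H^k$, $2\leq k\leq n-1$.
\item[(III)] A symbol of rank at most $n-1$.
\item[(IV)] One of the following, of total rank at most $n-1$: a symbol $[2,\varphi]$; an unordered pair of symbols of total dimension at least three; an irreducible model on $\R^k$ together with a symbol $[k,\varphi]$, where $\varphi=\pi/2$ unless the model is of complex type.
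\item[(V)] A symbol $[2,\varphi]$ of rank at most $n-1$, together with $\tau>0$.
\item[(VI)] $\g w=0$ or $\g w=\R^{n-1}$, with $\g z'=0$.
\end{enumerate}
\end{thm}

On $\C H^2$ this gives six individual actions and one family parametrized by $\tau>0$. Four of the six are the polar actions of cohomogeneity two found in \cite{BD}.

\medskip
\fbox{$M=\H H^n$} We call a pair $(V,P)$ {\it realizable} if the eigenvalues of $\Gamma$ are nonnegative and at most $n-1$ of them, counted with multiplicity, are positive. All the spectra we need have been listed above, and in case (b) the spectrum is the union of those of the summands. For example, (\ref{casimir}) shows that case (e) requires $-1/(d+2)\leq c\leq1/d$.

For type (I), the summands in (b) must be quaternionic subspaces. The only other entries of Proposition \ref{two} with $V=\H^n$, $n\geq2$, are those of (e) with $d=c=1$.

Consider type (VI) with $\g w\neq0$. By Lemma \ref{centre}, $\dim V=2(n-1)$ and $Y\subset\ker P$. By Lemma \ref{one} the pair is scalar, and $\operatorname{rank}\Gamma\leq\frac12\dim V$. If $\lambda$ had rank two, then $c_3=0$ and two of the numbers (\ref{tetra}) would vanish, which contradicts $c_2>0$. So $\lambda$ has rank one and $\varphi=0$, that is, $V$ is a maximal totally complex subspace.

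Conversely, for such a $V$, Lemma \ref{gram}(ii) shows that $K_V$ induces $U(V)\times SO(2)$ on $V\oplus\ker P$. So every nonzero $Y\subset\ker P$ occurs, and only its dimension matters. We obtain:

\begin{thm}
The orbit equivalence classes of cohomogeneity two actions on $\H H^n$, $n\geq2$, correspond bijectively to the following data, taken up to the equivalence in Lemma \ref{gram}(ii).
\begin{enumerate}
\item[(I)] One of the groups $Sp(k)Sp(n-k)$ with $1\leq k\leq n/2$, $S(U(2)U(n))$ and, if $n=2$, the irreducible $SO(4)$.
\item[(II)] A submanifold $\C H^k$, $2\leq k\leq n-1$, or $\R H^2$ if $n=2$.
\item[(III)] A realizable pair as in Lemma \ref{one}.
\item[(IV)] A realizable entry of the list {\rm(a)--(f)} in Proposition \ref{two}.
\item[(V)] A K\"ahler angle $\varphi\in[0,\pi/2]$, with $\varphi=0$ if $n=2$, together with $\tau>0$.
\item[(VI)] $\g w=0$ with $\dim Y\in\{1,2,3\}$, or $V$ maximal totally complex with $\dim Y\in\{1,2\}$.
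\end{enumerate}
\end{thm}

\fbox{$M=\O H^2$} We use the following facts, see \cite{BB} and \cite[Section 4]{BT}. For $k\neq4$, $\Spin(7)$ is transitive on the oriented $k$-planes $V\subset\g v$. The group induced by $K_V$ on $V$ is $SO(V)$ for $k\leq3$, has the model $(1,4)$ for $k=5$, and is $U(3)$, $G_2$ and $\Spin(7)$ for $k=6,7,8$.

For $k=4$ we need a description of $P$. Since $\dim\g{so}(V)=6$, there is a unit vector $Z_0\in\ker P$. Its stabilizer is $SU(4)$, acting on $(\g v,J_{Z_0})=\C^4$. Write $\g{so}(4)=\Lambda^+\oplus\Lambda^-$. In suitable coordinates, the $J_Z$ with $Z\perp Z_0$ are the maps $u\mapsto\Omega\bar u$ with $\Omega\in\Lambda^+\oplus i\Lambda^-$.

The subspace $V$ is Lagrangian, hence $SU(4)$-congruent to
$$
V_\theta=e^{i\theta/4}\R^4,
$$
where $\theta$ is defined modulo $\pi$. Up to sign, complex conjugation is the product of the three Clifford generators from $\Lambda^+$, and so also of the other four. It therefore lies in $\Spin(7)$, and we may take $\theta\in[0,\pi/2]$.

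On $V_\theta\cong\R^4$ the map $P$ sends $\Omega^++i\Omega^-$ to $\cos(\theta/2)\Omega^++\sin(\theta/2)\Omega^-$. So $\theta$ is an invariant. The subgroup $SO(4)\subset SU(4)$ fixes $Z_0$ and induces $SO(V_\theta)$. If $\theta>0$, then $\ker P=\R Z_0$. If $\theta=0$, then $\dim\ker P=4$ and $K_V=\Spin(3)\Spin(4)$. Here $\Spin(3)$ is trivial on $\ker P$ and transitive on the unit sphere of $V_0$. The group $\Spin(4)$ induces $SO(4)$ on $\ker P$, and acts on $V_0$ and $V_0^\perp$ by its two half-spin representations. Together with Lemma \ref{centre}, these facts determine the types (III), (V) and (VI).

We turn to type (IV), according to $k=\dim V$.
\begin{itemize}
\item For $k\leq4$ the induced group is $SO(V)$, so every model occurs exactly once on each $V$.
\item For $k=5$ only the model $(1,4)$ of $K_V$ itself occurs.
\item For $k=6$ we apply Proposition \ref{two} to $\C^3$. We get the model $(2,4)$ and the model of $SO(2)SO(3)$, each unique up to $U(3)$.
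\item For $k=7$ there is no irreducible model. The model $(1,6)$ comes from $SU(3)\subset G_2$. For the other splittings, the cross products of vectors in $V_1$ project to an invariant subspace of $V_2$ of dimension at most three, which must be zero. This excludes $(2,5)$, and makes $V_1$ associative for $(3,4)$. The associative planes form one $G_2$-orbit, and their stabilizer $SO(4)$ has the model $(3,4)$.
\item For $k=8$ the models $(1,7)$ and $(2,6)$ come from $G_2$ and $S(U(1)U(3))$, while $(3,5)$ is excluded by the case $k=5$. For $(4,4)$ the splitting $V_0\oplus V_0^\perp$ occurs. The splittings with $\theta>0$ do not, because $\langle J_{Z_0}\xi,\eta\rangle$ is a further invariant.
\end{itemize}
There remain the irreducible groups $Q=SU(3)$, $SO(4)$ and $S(U(2)U(2))$ on $\R^8$. If $Q\subset\Spin(7)$, then $J(\g z)$ is a faithful seven-dimensional $\g q$-submodule of $\g{so}(8)\ominus\g q$. The irreducible summands of $\g{so}(8)\ominus\g q$ have dimensions $20$, $7+15$ and $9+6+6$, respectively, and one ideal of $\g{so}(4)$ acts trivially on the summand of dimension $7$. So none of these groups occurs.

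For type (I), let $Q\subset\Spin(9)$ have cohomogeneity one on $S^{15}$, and consider the Hopf fibration $S^{15}\to S^8$. No proper connected subgroup of $\Spin(9)$ is transitive on $S^8$, so $Q$ has cohomogeneity two on $\R^9$. There is no irreducible model in this dimension. Hence $Q\subset\Spin(j)\Spin(9-j)$ with $1\leq j\leq4$. The latter group has cohomogeneity one on $S^{15}$ exactly when its generic isotropy group $\Spin(j-1)\Spin(8-j)$ on $S^8$ is transitive on the fibre. By (\ref{spin}) this means $j\leq3$. Altogether we have:

\begin{thm}
The orbit equivalence classes of cohomogeneity two actions on $\O H^2$ correspond bijectively to the following data, where $\theta$ ranges over $[0,\pi/2]$.
\begin{enumerate}
\item[(I)] One of the groups $\Spin(8)$, $\Spin(2)\Spin(7)$, $\Spin(3)\Spin(6)$.
\item[(II)] One of the submanifolds $\R H^2$, $\C H^2$, $D^5$.
\item[(III)] $\dim V\in\{1,2,3,6,7,8\}$, or $V=V_\theta$.
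\item[(IV)] One of the models $(1,1)$, $(1,2)$, $(1,4)$, $(2,4)$, $(1,6)$, $(3,4)$, $(1,7)$, $(2,6)$, $(4,4)$ and $(SO(2)SO(3),\R^6)$; or one of the models $(1,3)$ and $(2,2)$ on $V_\theta$.
\item[(V)] A number $\tau>0$.
\item[(VI)] $\g w=0$ with $\dim Y\in\{1,2,6,7\}$; or $V=V_\theta$ with $\dim Y=1$; or $V=V_0$ with $\dim Y\in\{2,3,4\}$.
\end{enumerate}
\end{thm}

{\sc Some consequences.} We first point out actions that no classification of polar actions can contain.

\begin{cor}
The following actions are not polar: those of type {\rm(V)}; those of type {\rm(VI)} with $\g w\neq0$; and those of type {\rm(I\-V)} for which $\F=\O$, or {\rm(f)} holds, or {\rm(a)} holds with $P\neq0$.
\end{cor}

\pf A section through $o$ would be totally geodesic, and tangent to a section of the slice representation, say with orthonormal basis $\xi,\eta$. Every Killing field $X\in\g h$ is normal to it, so $\langle\nabla_\xi X,\eta\rangle=0$. In type (V) this fails for $X=B+T$. For $X,\xi,\eta\in\g n$, the Koszul formula for Killing fields gives
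$$
\pm2\langle\nabla_\xi X,\eta\rangle=\langle[\xi,X],\eta\rangle+\langle[\xi,\eta],X\rangle+\langle\xi,[X,\eta]\rangle .
$$
In type (VI) we may take $\xi\in V$ and $\eta\in Y$, and the right-hand side is nonzero for $X=J_\eta\xi\in\g w$. In the listed cases of type (IV), it is nonzero for $X=[\xi,\eta]\in\g z$. Indeed, this bracket does not vanish, because $\gamma>0$ in (f), $P\neq0$ in (a), and $J_{\g z}\xi=\xi^\perp$ if $\F=\O$. \qed

By a homogeneous submanifold of $M$ or $M(\infty)$ we mean an orbit of a closed connected subgroup of $G$.

\begin{cor}
Up to isometries of $M$, the homogeneous submanifolds of codimension two in $M$ and the homogeneous hypersurfaces in $M(\infty)$ are precisely the orbits of these codimensions of the groups {\rm(I)--(VI)}.
\end{cor}

\pf An orbit of codimension two in $M$ belongs to an action of cohomogeneity two, or else it is the singular orbit of an action of cohomogeneity one. In the second case it is totally geodesic or is described by \cite[Theorem 3.2]{BT}. Either way it is an orbit of a closed connected subgroup of $AN$, which acts freely and hence with cohomogeneity two.

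Let $H\cdot y$ be a hypersurface in $M(\infty)$. If $H\subset K_xN$, the claim follows by identifying $M(\infty)\setminus\{x\}$ equivariantly with a horosphere. Otherwise let $F$ be the orbit found in Section 3, and $\Lambda$ its set of ideal accumulation points. Then $M(\infty)\setminus\Lambda$ is equivariantly diffeomorphic to the unit normal bundle of $F$. If $F$ is totally geodesic, this is seen by following normal geodesics. If $F=S\cdot o$, it follows from $N=N'\exp(V+Y)$, since $A$ acts on $V+Y$ by dilations.

So if $y\notin\Lambda$, then $H$ has cohomogeneity two on $M$. The groups that replace $H$ in Section 3 have the same orbits in the unit normal bundle, and hence in $M(\infty)\setminus\Lambda$. If $y\in\Lambda$, then $H\cdot y$ is either the boundary of $\R H^{n-1}\subset\R H^n$, or an orbit of $N'$ with $\dim V=1$ and $Y=0$. These are orbits of groups of type (I) and (III), respectively. \qed

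\end{document}
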